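\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}

\title{On the formula of regularized traces\\
for perturbations with unbounded support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $\LL$ be an operator in $L_2(\mathbb R_+)$ that acts by the rule
\begin{equation}\label{operator}
lu\equiv(-1)^m D^{2m}u+\sum_{k=0}^{2m-2}p_k(x)D^ku
\end{equation}
on functions subject to the conditions
\begin{equation}\label{cond}
P_j(D)u(0)=0,\qquad j=1,\dots,m.
\end{equation}
The coefficients $p_k$ are real and summable on bounded intervals, and the degrees $k_j$ of the
polynomials $P_j$ satisfy $0\le k_1<\dots<k_m\le 2m-1$. We call $\LL$ {\it admissible} if it is
self-adjoint and bounded below, with discrete spectrum
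$\lambda_1\le\lambda_2\le\dots$. This is assumed throughout\footnote{About the domain we use only
that its elements lie in $W^{2m}_{1,loc}(\overline{\mathbb R}_+)$ and satisfy (\ref{cond}). So boundary
conditions at infinity are allowed.}.

We perturb $\LL$ by the operator $\QQ$ of multiplication by a real function $q\in L_1(\mathbb R_+)$ and
write $\mu_1\le\mu_2\le\dots$ for the eigenvalues of $\LL+\QQ$. For unbounded $q$ the sum is taken in
the sense of forms, see Lemma \ref{forms}. We call $q$ {\it regular} if
$\psi(x)=\frac1x\int_0^xq(t)\,dt$ is of bounded variation near zero. For large $N$ put
$$\Sigma_N=\sum_{n=1}^N(\mu_n-\lambda_n)-\frac{\lambda_N^{\frac1{2m}}}{\pi}\int\limits_0^\infty q(t)\,dt.$$

The study of such sums goes back to Gelfand and Levitan \cite{GL}; see the survey \cite{SP}. Kozko and
Pechentsov \cite{KP1}, \cite{KP2} treated special boundary conditions. For general ones, Nazarov,
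Stolyarov and Zatitskiy \cite{NSZ1} proved that
\begin{equation}\label{trace}
{\cal S}_1\equiv\lim_{N\to\infty}\Sigma_N=-\gamma\,\psi(0+),\qquad
\gamma=\frac m2-\frac14-\frac1{2m}\sum_{j=1}^mk_j,
\end{equation}
if $q$ is regular, bounded and {\it compactly supported}. They suggested that the last restriction
could be relaxed, and noted that a global estimate of the spectral function was missing for this.
We prove such an estimate (Theorem \ref{global}) and determine how far (\ref{trace}) extends.

Let $I(y,d)=[y-d,y+d]\cap\overline{\mathbb R}_+$. The size of the coefficients is measured by
$$\rho(y)=\min\Big\{s\ge1:\ \sum_{k=0}^{2m-2}s^{k+1-2m}\int\limits_{I(y,1/s)}|p_k(x)|\,dx\le1\Big\}.$$
This is a variant of Otelbaev's averaging function, see \cite{FN}. It is locally bounded. If
$|p_k(x)|\le C(1+x)^{a(2m-k)}$ for all $k$ and some $a\ge0$, then $\rho(y)=O((1+y)^a)$.

\begin{theorem}\label{main}
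Formula (\ref{trace}) holds for every admissible $\LL$ and every regular $q$, bounded or not, such that
$q\rho\in L_1(\mathbb R_+)$.
\end{theorem}

Let $\LL_0$ be given by the expression $(-1)^mD^{2m}$ and conditions (\ref{cond}). We call an admissible
operator {\it two-term} if it is the form sum $\LL_0+V$, where $\LL_0$ is self-adjoint and
$0\le V\in L_{1,loc}(\overline{\mathbb R}_+)$; thus $p_0=V$ and the other $p_k$ vanish. The next theorem
shows that summability of $q$ never suffices, that no condition independent of $\LL$ can replace
boundedness of the support, and that the weight $\rho$ is optimal.

\begin{theorem}\label{sharp}
{\bf 1}. For every admissible $\LL$ there is $q\in L_1\cap L_\infty$, vanishing near zero, such that
the sequence $\Sigma_N$ is unbounded.

{\bf 2}. For every $q\in L_1$ with unbounded support and every self-adjoint $\LL_0$ there is a two-term
operator $\LL_0+V$ such that $\Sigma_N$ is unbounded.

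{\bf 3}. Let $\LL$ be two-term and let $w\ge1$ be measurable. Formula (\ref{trace}) holds for all regular
$q$ with $qw\in L_1$ if and only if $\rho/w\in L_\infty$.
\end{theorem}

For monotone potentials we also find what replaces (\ref{trace}) when $q$ decays slowly.

\begin{theorem}\label{slow}
Let $\LL$ be two-term, with $V$ nondecreasing, locally absolutely continuous and tending to infinity.
Let $q\in L_1\cap L_\infty$ be regular, and let
\begin{equation}\label{log}
q(x)\ln^2V(x+1)\to0,\qquad x\to\infty.
\end{equation}
Then
\begin{equation}\label{trace2}
\lim_{N\to\infty}\Big[\sum_{n=1}^N(\mu_n-\lambda_n)-
\frac1\pi\int\limits_0^\infty q(x)\big(\lambda_N-V(x)\big)_+^{\frac1{2m}}dx\Big]=-\gamma\,\psi(0+).
\end{equation}
If the finite limit $\psi_\infty=\lim\limits_{x\to\infty}V(x)^{\frac1{2m}}\int_x^\infty q(t)\,dt$ exists, then
\begin{equation}\label{trace3}
{\cal S}_1=-\gamma\,\psi(0+)-\frac{\psi_\infty}{2m\sin\frac{\pi}{2m}}.
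\end{equation}
If $q$ does not change sign near infinity, the existence of this finite limit is also necessary for the
convergence of $\Sigma_N$; so in this case (\ref{trace}) holds if and only if $\psi_\infty=0$.
\end{theorem}

{\bf Remark}. For $V=x^a$ and $q=(1+x)^{-\beta}$, $a>0$, $\beta>1$, formula (\ref{trace}) holds exactly
when $\beta>1+\frac a{2m}$. At the critical exponent it acquires the term $-(a\sin\frac\pi{2m})^{-1}$,
and below it $\Sigma_N$ diverges.

For the harmonic oscillator on the line, a trace formula was known for sufficiently fast decaying $q$.
References are given in \cite[Remark 3.2]{FK}, where an extension to all nonnegative $q\in L_1$ is
suggested. Adding (\ref{trace3}) for the Dirichlet and Neumann conditions shows that for
$q=(1+x^2)^{-1}$ that formula needs the extra term $-1$. Analogues of (\ref{trace}) on a segment were
obtained in \cite{NSZ2} for summable $q$ and in \cite{GN} for measures.\medskip

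We turn to the notation used in the proofs. Fix $b>0$ such that $\LL\ge-b$, and let $\varphi_n$ be the
orthonormal eigenfunctions. The spectral function on the diagonal is
$\theta(y,\lambda)=\sum_{\lambda_n\le\lambda}|\varphi_n(y)|^2$. In all statements below, any of the terms
with $\lambda_n=\lambda$ may be omitted from this sum.

Let $\nu={\rm dist}(\tau,[-b,\infty))>0$. The kernel $G(x,y,\tau)$ of $(\LL-\tau)^{-1}$ is continuous, and
for $y>0$ the function $u=G(\cdot,y,\tau)$ satisfies (\ref{cond}) and
$(l-\tau)u=\delta_y$.\footnote{This needs no smoothness of $p_k$. By variation of constants, the resolvent
is a Volterra operator plus $\sum_{j=1}^m(\cdot,v_j)u_j$, where $v_j\in L_2$ and $u_j$ are independent
solutions of $lu=\tau u$ subject to (\ref{cond}). The symmetry $G(x,y,\tau)=\overline{G(y,x,\bar\tau)}$
then shows that the $v_j$ are continuous.} The Mercer theorem and the Parseval identity give
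\begin{equation}\label{mercer}
u(y)=\sum_n\frac{|\varphi_n(y)|^2}{\lambda_n-\tau},\qquad
\|u\|_2^2=\sum_n\frac{|\varphi_n(y)|^2}{|\lambda_n-\tau|^2}\le\frac{|u(y)|}{\nu}.
\end{equation}
The inequality holds because, after a common rotation, all the numbers $\lambda_n-\tau$ have real part
at least $\nu$.

Put $z=e^{i\pi/m}$. For $\tau\notin\overline{\mathbb R}_+$ we take the root $\zeta=\tau^{\frac1{2m}}$
with $0<\arg\zeta<\frac\pi m$ and set
$$h(\tau)=\frac{i}{2m\zeta^{2m-1}}\sum_{j=0}^{m-1}z^j=\frac1\pi\int\limits_0^\infty\frac{d\xi}{\xi^{2m}-\tau}.$$
Let $H_0(x,y,\tau)$ be the Green function of $\LL_0-\tau$ (here $\LL_0$ may be non-self-adjoint), and let
$$\theta_0(y,\lambda)=-\frac1{2\pi i}\int\limits_{|\tau|=\lambda}H_0(y,y,\tau)\,d\tau.$$

We rely on two known results. The first concerns $\LL_0$ only. It is contained in
\cite[Lemma 1 and the proof of Theorem 1]{NSZ1}, and the formula for $H_0$ goes back to \cite{KP1}.
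Our $g$ is the function $g$ of \cite{NSZ1} divided by $2\pi i$.

\begin{prop}\label{model}
There is $s_*\ge1$ with the following properties.

{\bf A}. For $|\zeta|\ge s_*$ the system $\sum_{j=0}^{2m-1}P_n(iz^j\zeta)Z_j=0$, $n=1,\dots,m$, is
equivalent to
\begin{equation}\label{refl}
Z_j=\sum_{\ell=0}^{m-1}b_{j\ell}(\zeta)Z_{m+\ell},\qquad 0\le j<m,
\end{equation}
where the $b_{j\ell}$ are bounded rational functions, and
\begin{equation}\label{H0}
H_0(x,y,\tau)=\frac{i}{2m\zeta^{2m-1}}\sum_{\ell=0}^{m-1}z^\ell
\Big(e^{iz^\ell\zeta|x-y|}+\sum_{j=0}^{m-1}b_{j\ell}(\zeta)e^{i\zeta(z^jx+z^\ell y)}\Big).
\end{equation}

{\bf B}. For $s\ge s_*$ and $y>0$,
$$\theta_0(y,s^{2m})=\frac s\pi+s\,g(sy)+{\cal I}(y,s).$$
Here ${\cal I}$ is bounded and tends to zero as $s\to\infty$ for each $y>0$. The function $yg(y)$ vanishes
at zero and is a finite linear combination of exponentials $e^{i\omega y}$ with $\omega\ne0$,
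${\rm Im}\,\omega\ge0$. Finally, $\int_0^\infty g(y)\,dy=-\gamma$.
\end{prop}

In particular, $|\theta_0(y,s^{2m})|\le Cs$. We enlarge $s_*$ so that $s_*^{2m}\ge2b$.

The second result is Pleijel's inequality, applied to the first series in (\ref{mercer}). For its use in
remainder estimates see Agmon \cite{Ag}.

\begin{prop}[\cite{Pl}]\label{pleijel}
Let $\lambda,t>0$, and let a contour $\Gamma$ go from $\lambda+it$ to $\lambda-it$ without meeting
$[-b,\infty)$. Then
$$\Big|\theta(y,\lambda)+\frac1{2\pi i}\int\limits_\Gamma G(y,y,\tau)\,d\tau\Big|\le2t\,|G(y,y,\lambda+it)|.$$
\end{prop}

Kostyuchenko \cite{Ko} proved that $\theta-\theta_0\to0$ on bounded sets; see also
\cite[Proposition 1 and Lemma 1]{NSZ1}. Here is the global version.

\begin{theorem}\label{global}
For all $s\ge s_*$, $y>0$ and $d>0$,
\begin{multline}\label{est}
|\theta(y,s^{2m})-\theta_0(y,s^{2m})|\\
\le C\Big(\frac1d+\sum_{k=0}^{2m-2}s^{k+1-2m}\int\limits_{I(y,d)}|p_k(x)|
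\min\Big\{s,\frac1{|x-y|}\Big\}dx\Big).
\end{multline}
The left-hand side is at most $C\rho(y)$, and it tends to zero as $s\to\infty$ for each $y$. The
constants depend only on $b$ and on conditions (\ref{cond}).
\end{theorem}

Until this theorem is proved, the positive constants $C,c,\eps_0,\eps_1$ depend only on these data.
To cover Theorem \ref{slow} at the same time, we split off from $p_0$ a locally absolutely continuous
function $U\ge0$. Put $\widetilde p_0=p_0-U$, $\widetilde p_k=p_k$ for $k\ge1$, and
$$R(x,\sigma)=\sigma^{-2m}|U'(x)|+\sum_{k=0}^{2m-2}\sigma^{k+1-2m}|\widetilde p_k(x)|.$$
We fix $y,d>0$ and consider two cases, each with its own approximations $H$ to $G(y,y,\tau)$ and
$\Theta$ to $\theta(y,\lambda)$:
\begin{itemize}
\item[(i)] $U\equiv0$; \ $H=H_0(y,y,\tau)$, \ $\Theta=\theta_0(y,\lambda)$;
\item[(ii)] $d\le1\le y$; \ $H=h(\tau-U(y))$, \ $\Theta=\frac1\pi(\lambda-U(y))_+^{\frac1{2m}}$.
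\end{itemize}
For $\tau\notin[-b,\infty)$ with $|\tau|\ge s_*^{2m}$ we write
$$\zeta(x)=(\tau-U(x))^{\frac1{2m}},\quad \sigma=|\zeta(y)|,\quad \eta=\nu\sigma^{1-2m},\quad
r(x)=R(x,|\zeta(x)|).$$
Note that $\eta\le\sigma$ and $|H|\le C\sigma^{1-2m}$.

\begin{lem}\label{local}
There is $\eps_0\in(0,1)$ such that, in both cases, the inequalities $\eta d\ge1$ and
$\int_{I(y,d)}r\,dx\le\eps_0$ imply
\begin{equation}\label{loc}
|G(y,y,\tau)-H|\le C\sigma^{1-2m}\Big(e^{-c\eta d}+\int\limits_{I(y,d)}e^{-c\eta|x-y|}r(x)\,dx\Big).
\end{equation}
\end{lem}

\begin{proof}
{\bf 1}. Let $u=G(\cdot,y,\tau)$. We diagonalize the equation as in Levinson's method of asymptotic
integration. For $0\le j,k\le2m-1$ put
$$Z_j=\frac1{2m}\sum_{k=0}^{2m-1}(iz^j\zeta)^{-k}D^ku,\qquad\mbox{so that}\qquad
D^ku=\sum_{j=0}^{2m-1}(iz^j\zeta)^kZ_j.$$
Since $(-1)^mD^{2m}u=\zeta^{2m}u-\sum\widetilde p_kD^ku+\delta_y$ and $|\zeta'/\zeta|\le r$,
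differentiation gives
\begin{equation}\label{system}
Z_j'=iz^j\zeta Z_j+F_j+\frac{iz^j}{2m\zeta^{2m-1}}\,\delta_y,\qquad |F|\le Cr|Z|.
\end{equation}
On $I(y,d)$ we have $|\zeta(x)-\zeta(y)|\le2\eps_0\sigma$. Since $U\ge0$, we also have
$$\nu\le\big|(z^j\zeta)^{2m}-({\rm Re}\,z^j\zeta)^{2m}\big|\le2m|\zeta|^{2m-1}|{\rm Im}\,z^j\zeta|.$$
Therefore, on $I(y,d)$,
\begin{equation}\label{dich}
{\rm Im}\,z^j\zeta\ge c\eta\quad(j<m),\qquad {\rm Im}\,z^j\zeta\le-c\eta\quad(j\ge m).
\end{equation}

Let $Z^0$ be the following solution of (\ref{system}) with $F=0$. Its components with $j\ge m$ vanish
for $x>y$. Its components with $j<m$ satisfy (\ref{refl}) at $x=0$ in case (i), and vanish for $x<y$ in
case (ii). Then $|Z^0|\le C\sigma^{1-2m}$ and $\sum_jZ_j^0(y+0)=H$, see (\ref{H0}). The difference
$W=Z-Z^0$ is continuous, and
$$W_j'=iz^j\zeta W_j+F_j,\qquad G(y,y,\tau)-H=\sum_jW_j(y).$$

{\bf 2}. Next we find points where $Z$ is controlled by $u(y)$. Let
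$J=[x_0,x_0+\frac1{2\sigma}]$ lie in $I(y,d)\setminus\{y\}$. By (\ref{system}) and the Gronwall inequality,
$$u(x)=\sum_je^{iz^j\zeta(y)(x-x_0)}Z_j(x_0)+O(\eps_0|Z(x_0)|),\qquad x\in J.$$
The functions $t\mapsto\exp(iz^je^{i\phi}t)$ are linearly independent in $L_2(0,\frac12)$, and by
compactness their Gram matrix is bounded below uniformly in $\phi\in\mathbb R$. So for small $\eps_0$
we get $|Z(x_0)|^2\le C\sigma\int_J|u|^2dx$.

Since $\sigma d\ge1$, the segment $[y+\frac d2,y+d]$ contains at least $\sigma d/2$ non-overlapping
segments $J$. By (\ref{mercer}), it contains a point $x_+$ with
\begin{equation}\label{ends}
|Z(x_+)|^2\le\frac Cd\,\|u\|_2^2\le\frac{C|u(y)|}{d\nu}\le C\sigma^{1-2m}|u(y)|.
\end{equation}
If $d\le y$, we find $x_-\in[y-d,y-\frac d2]$ with the same bound. If $d>y$, which happens only in
case (i), we put $x_-=0$; then $W(0)$ satisfies (\ref{refl}).

{\bf 3}. We integrate the equation for $W_j$ from $x_+$ if $j\ge m$, and from $x_-$ if $j<m$. By
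(\ref{dich}), for $x\in[x_-,x_+]$,
\begin{equation}\label{W}
|W(x)|\le C\sum_\pm e^{-c\eta|x-x_\pm|}|W(x_\pm)|+C\int\limits_{x_-}^{x_+}e^{-c\eta|x-t|}r(t)|Z(t)|\,dt.
\end{equation}
If $d>y$, the term with $W(x_-)$ is absent. Indeed, (\ref{refl}) expresses $W_j(0)$, $j<m$, through the
components with $j\ge m$, which are already estimated, and $e^{-c\eta(x+t)}\le e^{-c\eta|x-t|}$.

Let $M=\sigma^{2m-1}\sup_{[x_-,x_+]}|Z|$. Inequalities (\ref{ends}) and (\ref{W}) give
$M\le C+C\sqrt M+C\eps_0M$. Hence $M\le C$ if $\eps_0$ is small. Now (\ref{W}) at $x=y$ yields (\ref{loc}).
\end{proof}

\begin{lem}\label{contour}
Let $\lambda\ge s_*^{2m}$. In case (i) put $S=\lambda^{\frac1{2m}}$ and $r_\lambda(x)=R(x,S)$. In case (ii)
assume that $U(y)\le\lambda^2$, and put $S=\lambda^{\frac1m}$ and
$r_\lambda(x)=R\big(x,(1+|\lambda-U(x)|)^{\frac1{2m}}\big)$. Let
$$E=\frac1d+\int\limits_{I(y,d)}r_\lambda(x)\min\Big\{S,\frac1{|x-y|}\Big\}dx.$$
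If $E\le\eps_1S$, where $\eps_1=\eps_0/30$, then $|\theta(y,\lambda)-\Theta|\le CE$.
\end{lem}

\begin{proof}
Put $d'=6\eps_1/E$ and $I'=I(y,d')$. Then $6/S\le d'\le d$ and $\int_{I'}r_\lambda\,dx\le d'E=\eps_0/5$.

Let $T=S^{2m}\ge\max\{\lambda,U(y)\}$, and let $\Pi$ be the positively oriented boundary of the rectangle
$-T\le{\rm Re}\,\tau\le\lambda$, $|{\rm Im}\,\tau|\le T$. We have
$\Theta=-\frac1{2\pi i}\int_\Pi H\,d\tau$. This follows from the Cauchy theorem in case (i). In case (ii)
it holds because $H$ has the primitive $2i\zeta(y)/(1-z)$.

On the upper, left and lower sides of $\Pi$ we have $\nu\ge T/2$ and $T\le\sigma^{2m}\le3T$, so that
$\eta\ge S/6\ge1/d'$. On the right side, $\tau=\lambda\pm it$, we have
$\eta=\eta(t)=t\,|\lambda-U(y)+it|^{\frac1{2m}-1}$, whence
\begin{equation}\label{eta}
\eta(t)\le t^{\frac1{2m}},\qquad \eta'(t)\ge\frac{\sigma^{1-2m}}{2m}.
\end{equation}
Define $t_0\in(0,T]$ by $\eta(t_0)=1/d'$. Let $\Gamma$ be $\Pi$ without the segment joining the points
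$\lambda\pm it_0$. Then $\eta d'\ge1$ on $\Gamma$.

We claim that $r\le5r_\lambda$ for $\tau\in\Gamma$. In case (i) this is clear, since $|\tau|\ge\lambda$. In
case (ii) it suffices to check that $1+|\lambda-U(x)|\le5|\tau-U(x)|$. On the right side this holds since
$t_0\ge1$ by (\ref{eta}). On the other sides it holds since $|\tau-U(x)|\ge T$ and $|\tau-\lambda|\le3T$.

Thus Lemma \ref{local}, with $d'$ in place of $d$, applies on $\Gamma$. On the right side we integrate
(\ref{loc}) in the variable $\eta$, using (\ref{eta}). The other sides have total length at most $6T$.
We obtain
\begin{multline*}
\int\limits_\Gamma|G(y,y,\tau)-H|\,|d\tau|\le
C\int\limits_0^S\Big(e^{-c\eta d'}+\int\limits_{I'}e^{-c\eta|x-y|}r_\lambda\,dx\Big)d\eta\\
+CS\Big(e^{-cSd'}+\int\limits_{I'}e^{-cS|x-y|}r_\lambda\,dx\Big)\le CE.
\end{multline*}
By (\ref{loc}) and (\ref{eta}), both $t_0|G(y,y,\lambda+it_0)|$ and
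$\int_{\Pi\setminus\Gamma}|H|\,|d\tau|$ are at most $C\eta(t_0)\le CE$. Proposition \ref{pleijel}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $E(s)$ be the expression in the large brackets in (\ref{est}). It does not increase with $s$, since
$k\le2m-2$. If $E(s)\le\eps_1s$, then (\ref{est}) is case (i) of Lemma \ref{contour}. Otherwise that lemma
applies at $s'=E(s)/\eps_1>s$ and gives
$$0\le\theta(y,s^{2m})\le\theta(y,s'^{2m})\le Cs'\le CE(s).$$
Also $|\theta_0(y,s^{2m})|\le Cs\le CE(s)$, so (\ref{est}) holds again.

By dominated convergence, $E(s)\to1/d$ as $s\to\infty$. Since $d$ is arbitrary, $\theta-\theta_0\to0$.
Finally, take $d=1/\rho(y)$. For $s\ge\rho(y)$ we have $E(s)\le2\rho(y)$. For $s_*\le s<\rho(y)$ we use
$\theta(y,s^{2m})\le\theta(y,\rho(y)^{2m})\le C\rho(y)$ and $|\theta_0|\le Cs$.
\end{proof}

\begin{lem}\label{first}
If $q$ is regular and $q\rho\in L_1$, then
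$${\cal T}(\lambda)\equiv\int\limits_0^\infty q(y)\Big(\theta(y,\lambda)-\frac1\pi\lambda_+^{\frac1{2m}}\Big)dy
\to-\gamma\,\psi(0+),\qquad\lambda\to+\infty.$$
\end{lem}

\begin{proof}
By Theorem \ref{global}, Proposition \ref{model}{\bf B} and dominated convergence,
${\cal T}(s^{2m})=\int_0^\infty q(y)sg(sy)\,dy+o(1)$. Since $q$ is regular, $\psi'\in L_1(0,1)$ and
$q=\psi+y\psi'$. The integrals of $sy\,g(sy)$ against $q(y)/y$ over $(1,\infty)$ and against $\psi'$ over
$(0,1)$ tend to zero by the Riemann--Lebesgue lemma. What remains is
$$\int\limits_0^1\psi(y)sg(sy)\,dy=\psi(0+)\int\limits_0^sg(t)\,dt+
\int\limits_0^1\psi'(y)\int\limits_{sy}^sg(t)\,dt\,dy,$$
and this tends to $-\gamma\psi(0+)$.
\end{proof}

The function $\theta(y,\cdot)$ is constant between consecutive eigenvalues. So Lemma \ref{first} with
$q=\chi_{[1,2]}$ shows that, for every admissible operator,
\begin{equation}\label{gaps}
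\lambda_{N+1}^{\frac1{2m}}-\lambda_N^{\frac1{2m}}\to0.
\end{equation}

For $s\ge s_*$ we denote by $\|u\|_{(s)}^2$ the quadratic form of $\LL+s^{2m}$. By (\ref{mercer}) and the
Cauchy inequality, the elements of the form domain are continuous, and
\begin{equation}\label{var}
G_s(y)\equiv G(y,y,-s^{2m})=\max\{|u(y)|^2:\ \|u\|_{(s)}=1\}.
\end{equation}
The superscript $q$ will mark objects related to $\LL+\QQ$. From now on constants may depend on $q$.

\begin{lem}\label{forms}
Suppose that $G_s(y)\le Cs^{1-2m}w(y)$ for $s\ge s_*$, where $w\ge1$ and $qw\in L_1$. Then the form sum
$\LL+\QQ$ is an admissible operator with $p_0+q$ in place of $p_0$, and
$\mu_N^{\frac1{2m}}-\lambda_N^{\frac1{2m}}\to0$. Moreover,
\begin{equation}\label{fan}
\int\limits_0^\infty q\,\theta^q(y,\mu_N)\,dy\le\sum_{n=1}^N(\mu_n-\lambda_n)\le
\int\limits_0^\infty q\,\theta(y,\lambda_N)\,dy,
\end{equation}
where exactly $N$ terms are kept in each spectral function.
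\end{lem}

\begin{proof}
Put $q_n=q\chi_{\{|q|\le n\}}$ and $e_n=\int|q-q_n|w\,dy$, so that $e_n\to0$. By (\ref{var}),
\begin{equation}\label{rel}
\int|q-q_n|\,|u|^2dy\le Ce_ns^{1-2m}\|u\|_{(s)}^2.
\end{equation}
Hence $\QQ$ has relative form bound zero. So $\LL+\QQ$ is self-adjoint and bounded below, has the same
form domain as $\LL$, and has discrete spectrum. The minimax principle and (\ref{rel}) with
$s^{2m}=\lambda_N$ give $|\mu_N-\lambda_N|\le n+Ce_n\lambda_N^{\frac1{2m}}$ for large $N$. Thus
$\mu_N-\lambda_N=o(\lambda_N^{\frac1{2m}})$, which implies
$\mu_N^{\frac1{2m}}-\lambda_N^{\frac1{2m}}\to0$.

Let $(\LL+\QQ+s^{2m})u=f$ and $u_n=(\LL+s^{2m})^{-1}(f-q_nu)$. By (\ref{rel}),
$\|u_n-u\|_{(s)}\le Ce_n\|u\|_{(s)}\to0$. Also $(l+s^{2m})u_n\to f-qu$ in $L_{1,loc}$. By variation of
constants, $u_n\to u$ in $W^{2m}_{1,loc}(\overline{\mathbb R}_+)$. So $u$ satisfies (\ref{cond}) and
$(l+q+s^{2m})u=f$, and $\LL+\QQ$ is admissible.

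Finally, (\ref{fan}) is the Ky Fan minimum principle for the sum of the first $N$ eigenvalues. We apply it
to each operator, with the eigenfunctions of the other as test functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{global}, $\theta(y,\lambda)\le C(\rho(y)+\lambda_+^{\frac1{2m}})$ for all $\lambda$. Hence
\begin{equation}\label{stieltjes}
G_s(y)=\int\limits_{-b}^\infty\frac{\theta(y,\lambda)\,d\lambda}{(\lambda+s^{2m})^2}\le Cs^{1-2m}\rho(y),
\end{equation}
and Lemma \ref{forms} applies with $w=\rho$. The definition of $\rho$ gives $\rho^q\le2\rho+2\|q\|_1$, so
Lemma \ref{first} applies to both $\LL$ and $\LL+\QQ$. By Lemma \ref{forms},
\begin{equation}\label{sandwich}
{\cal T}^q(\mu_N)+o(1)\le\Sigma_N\le{\cal T}(\lambda_N),
\end{equation}
and both bounds tend to $-\gamma\psi(0+)$.
\end{proof}

For two-term operators we choose $b$ so that $\LL_0\ge-b$. The constants in Lemma \ref{local} and in the
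next lemma are then independent of $V$.

\begin{lem}\label{twoterm}
Let $\LL$ be two-term and $s\ge s_*$. Then
\begin{equation}\label{upper}
G_s(y)\le H_0(y,y,-s^{2m}),\qquad G_s(y)\le Cs^{1-2m}\min\{1,s/\rho(y)\}.
\end{equation}
For every $q\in L_1$ the conclusions of Lemma \ref{forms} hold, and uniformly in $y$, for large $s$,
\begin{equation}\label{upper2}
|G^q_s(y)-G_s(y)|\le Cs^{-2m},\qquad
\theta(y,s^{2m})+\theta^q(y,s^{2m})\le C\min\{s,s^2/\rho(y)\}.
\end{equation}
\end{lem}

\begin{proof}
The function $H_0(x,y)=H_0(x,y,-s^{2m})$ is the reproducing kernel for the form of $\LL_0+s^{2m}$, and this
form does not exceed $\|u\|_{(s)}^2$. Let $\|u\|_{(s)}=1$. By (\ref{H0}), we have
$|u(y)|^2\le H_0(y,y)\le Cs^{1-2m}$ and
$$|u(x)-u(y)|^2\le H_0(x,x)-H_0(y,x)-H_0(x,y)+H_0(y,y)\le Cs^{2-2m}|x-y|.$$
If $s\le t<\rho(y)$, then $\int_{I(y,1/t)}V\,dx>t^{2m-1}$. Since $\int V|u|^2dx\le1$, there is
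$x\in I(y,1/t)$ with $|u(x)|^2\le t^{1-2m}$. Hence $|u(y)|^2\le Cs^{2-2m}/t$. Letting $t\to\rho(y)$ and
using (\ref{var}), we get (\ref{upper}).

So Lemma \ref{forms} applies with $w=1$. Since $\int|q||u|^2dy\le Cs^{1-2m}\|u\|^2_{(s)}$, formula
(\ref{var}) gives $G_s^q=G_s\cdot(1+O(s^{1-2m}))$. Together with
$\theta(y,s^{2m})\le2s^{2m}G_s(y)$ and its analogue for $\LL+\QQ$, this proves (\ref{upper2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
{\bf 1}. We take $q=\sum_{j\ge1}2^{-j}\chi_{[a_j,a_j+1]}$ with $a_1>1$ and $a_{j+1}>a_j+1$. Suppose that
$a_1,\dots,a_{j-1}$ are chosen. By Lemma \ref{first}, there is $N_j$ such that the first $j-1$ terms of $q$
contribute at most $1$ to ${\cal T}(\lambda_{N_j})$, and $2^{-j}\lambda_{N_j}^{\frac1{2m}}\ge\pi j$.
Choose $a_j$ so large that $\int_{a_j}^\infty\theta(y,\lambda_{N_j})\,dy\le1$. Inequality (\ref{fan}) is
valid for any bounded $q$, so $\Sigma_{N_j}\le{\cal T}(\lambda_{N_j})\le2-j$.\smallskip

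For the other two parts we need a necessary condition. Let $\LL$ be two-term, $q\in L_1$, and
$h_s=h(-s^{2m})=h(-1)s^{1-2m}$. We claim that if $\Sigma_N$ is bounded, then
\begin{equation}\label{nec}
{\cal J}(s)\equiv\int\limits_0^\infty q(y)\Big(1-\frac{G_s(y)}{h_s}\Big)dy=O(s^{-1}),\qquad s\to\infty.
\end{equation}
Indeed, (\ref{sandwich}) holds by Lemma \ref{twoterm}. Together with (\ref{gaps}) for both operators, it
shows that ${\cal T}$ is bounded below and ${\cal T}^q$ is bounded above. We integrate these bounds against
$(\lambda+s^{2m})^{-2}$, as in (\ref{stieltjes}), and get
$$\int q\,(G_s-h_s)\,dy\ge-Cs^{-2m},\qquad\int q\,(G^q_s-h_s)\,dy\le Cs^{-2m}.$$
Now (\ref{nec}) follows from the first inequality in (\ref{upper2}). We also note that, by (\ref{H0}),
\begin{equation}\label{far}
H_0(y,y,-s^{2m})=h_s\cdot(1+O(e^{-csy})).
\end{equation}

{\bf 2}. There are positive $a_j\uparrow\infty$ such that $A_j=\int_{a_j}^\infty q\,dy\ne0$. We put $V=0$ on
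$[0,a_1)$ and $V=v_j$ on $[a_j,a_{j+1})$, and choose $v_j\uparrow\infty$ inductively.

Let $V$ be fixed on $[0,a_j)$, and let $0<y<a_j$. By (\ref{far}) and case (i) of Lemma \ref{local} with
$d=a_j-y$, we have $G_s(y)/h_s\to1$ as $s\to\infty$, uniformly with respect to $v_j,v_{j+1},\dots$. Since
$0\le G_s/h_s\le C$, there is $s_j\ge\max\{s_*,j/|A_j|\}$ such that, for every continuation of $V$,
$$\int\limits_0^{a_j}|q|\,\Big|1-\frac{G_{s_j}}{h_{s_j}}\Big|\,dy\le\frac{|A_j|}4.$$
For $y>a_j$ we have $\rho(y)\ge v_j^{\frac1{2m}}$. By (\ref{upper}), a large $v_j$ ensures that
$\int_{a_j}^\infty|q|\,G_{s_j}/h_{s_j}\,dy\le|A_j|/4$. Then $|{\cal J}(s_j)-A_j|\le|A_j|/2$. Thus
$s_j|{\cal J}(s_j)|\ge j/2$, and (\ref{nec}) fails.\smallskip

{\bf 3}. Sufficiency follows from Theorem \ref{main}. Let $\rho/w\notin L_\infty$. Since $\rho$ is locally
bounded, there are numbers $t_j$ and sets $X_j\subset(1,\infty)$ of finite positive measure on which
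$t_j<\rho\le2t_j$ and $w\le4^{-j}t_j$. In particular, $t_j\ge4^j$. The function
$$q=\sum_{j\ge1}\frac{2^j}{t_j|X_j|}\,\chi_{X_j}$$
is regular, and $\int qw\,dy\le1$. By (\ref{upper}) and (\ref{far}), $1-G_s/h_s\ge-Ce^{-cs}$ on
$(1,\infty)$. By (\ref{upper}), there is $K$ such that $1-G_s/h_s\ge\frac12$ wherever $\rho>Ks$. For
$s_j=t_j/K$ this gives
$$s_j{\cal J}(s_j)\ge2^{j-1}/K-Cs_je^{-cs_j}\to\infty.$$
So (\ref{nec}) fails, and $\Sigma_N$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Put $\alpha=\frac1{2m}$ and $\Theta(y,\lambda)=\frac1\pi(\lambda-V(y))_+^\alpha$. Let $\vartheta$ stand
for either $\theta$ or $\theta^q$.

{\bf 1}. We claim that, for $y\ge1$ and large $\lambda$,
\begin{equation}\label{tail}
|\vartheta(y,\lambda)-\Theta(y,\lambda)|\le C+C\int\limits_{y-1}^{y+1}
\min\Big\{\lambda^{\frac1m},\frac1{|x-y|}\Big\}\frac{V'(x)\,dx}{1+|\lambda-V(x)|}.
\end{equation}
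If $V(y)>\lambda^2$, then $\Theta=0$ and $\rho(y)\ge V(y)^\alpha>\lambda^{2\alpha}$, so $\vartheta\le C$ by
(\ref{upper2}).

If $V(y)\le\lambda^2$, we use case (ii) of Lemma \ref{contour} with $U=V$ and $d=1$. Its conclusion
$|\vartheta-\Theta|\le CE$ remains true when $E>\eps_1S$, because $\vartheta+\Theta\le CS$ by
(\ref{upper2}). For $\vartheta=\theta$ this is (\ref{tail}). For $\vartheta=\theta^q$ the function $r_\lambda$
contains the extra term $|q(x)|(1+|\lambda-V(x)|)^{\alpha-1}$. This term is $O(\lambda^{-1/2})$ where
$V(x)\le\lambda/2$, and $O(\ln^{-2}\lambda)$ elsewhere by (\ref{log}). The integral of the minimum in
(\ref{tail}) is $O(\ln\lambda)$, so the extra term adds $O(1)$ to $E$. The claim follows.

{\bf 2}. Given $\eps>0$, take $a\ge1$ such that $V(a-1)\ge2$, $\int_a^\infty|q|\,dy\le\eps$, and
$|q(y)|\le\eps\ln^{-2}V(y+1)$ for $y\ge a$. Then $|q(y)|\le\eps\ln^{-2}V(x)$ whenever $y\ge a$ and
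$|x-y|\le1$. We multiply (\ref{tail}) by $|q(y)|$, integrate first in $y$, and substitute $v=V(x)$:
$$\int\limits_a^\infty|q|\,|\vartheta-\Theta|\,dy\le
C\eps+C\eps\ln\lambda\int\limits_2^\infty\frac{dv}{(1+|\lambda-v|)\ln^2v}\le C\eps.$$
The last step holds because each of the ranges $v<\lambda/2$, $\lambda/2\le v\le2\lambda$ and $v>2\lambda$
contributes $O(1/\ln\lambda)$ to the integral. The constant does not depend on $\eps$ or $a$.

On $[0,a]$ we have $\Theta-\lambda^\alpha/\pi\to0$ uniformly, and Lemma \ref{first} applies to the function
$q\chi_{[0,a]}$ and to either operator. Since $\eps$ is arbitrary,
$$\int\limits_0^\infty q\,(\vartheta-\Theta)\,dy\to-\gamma\psi(0+),\qquad\lambda\to+\infty.$$
Further, $|\mu_N-\lambda_N|\le\|q\|_\infty$, so $\Theta(y,\mu_N)-\Theta(y,\lambda_N)$ is uniformly bounded
and tends to zero for each $y$. Now (\ref{trace2}) follows from (\ref{fan}).

{\bf 3}. Put $Q(v)=\int_{\{V>v\}}q\,dx$. By (\ref{trace2}),
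$\Sigma_N=-\gamma\psi(0+)-f(\lambda_N)/\pi+o(1)$, where
$$f(\lambda)=\int\limits_0^\infty q\cdot\big(\lambda^\alpha-(\lambda-V)_+^\alpha\big)\,dx
=\alpha\int\limits_0^\lambda(\lambda-v)^{\alpha-1}Q(v)\,dv.$$
If $\psi_\infty$ exists, then $v^\alpha Q(v)\to\psi_\infty$. The substitution $v=\lambda t$ and dominated
convergence give $f(\lambda)\to\frac{\pi\alpha}{\sin\pi\alpha}\psi_\infty$, which is (\ref{trace3}).

Conversely, let $\Sigma_N$ converge, and let $q$ have constant sign on $(a,\infty)$. The part of the first
integral for $f$ taken over $(0,a)$ tends to zero. The remaining part is a multiple of $\lambda^\alpha$ plus
a monotone function of $\lambda$. By (\ref{gaps}), convergence of $f(\lambda_N)$ therefore implies that
$f(\lambda)$ has a finite limit. The Abel identity
$$\int\limits_0^\lambda\frac{f(t)\,dt}{(\lambda-t)^\alpha}=
\frac{\pi\alpha}{\sin\pi\alpha}\int\limits_0^\lambda Q(v)\,dv$$
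shows that $\lambda^{\alpha-1}\int_0^\lambda Q\,dv$ has a finite limit. Since $Q$ is eventually monotone,
$v^\alpha Q(v)$ has a finite limit by the monotone density theorem \cite[Theorem 1.7.2]{BGT}. For large $x$
the integral $\int_x^\infty q\,dt$ lies between $Q(V(x))$ and $Q(V(x)-1)$. Hence $\psi_\infty$ exists.
\end{proof}

{\bf Remark}. The weight $\rho$ is sufficient for all admissible operators, but its optimality is proved
only for two-term ones. Since $\rho$ depends only on $|p_k|$, a smaller weight may suffice for rapidly
oscillating coefficients. We also do not claim that the logarithmic rate in (\ref{log}) is optimal.

\end{document}
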